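\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Powers and radicals of polynomials over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $k$th powers of $n$ pairwise non-proportional polynomials of bounded degree over a number field are linearly independent as soon as $k \geq Cn^{1+\eps}$. We also show that a nonzero sum of $n$ square roots of such polynomials vanishes to order at most $Cn^{1+\eps}$. The classical Wronskian bounds for both problems are quadratic in $n$, and in both the exponent $1$ is best possible. The proof is an induction on the slopes of linear series along the Bruhat--Tits tree of a $p$-adic field.
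\end{abstract}

\maketitle

\section{Introduction}

Liouville proved in 1879 that three pairwise non-proportional polynomials have linearly independent $k$th powers whenever $k \geq 3$. For $n$ polynomials, a Wronskian argument gives the same conclusion when $k > n(n-2)$. This bound comes from work of Green, Newman--Slater, and Hayman \cite{Green, NS, Hayman}, and it is closely related to the unit equation bounds of Voloch and Brownawell--Masser \cite{Voloch, BM}. Quadratic bounds of this kind have recently been used in the study of polynomial neural networks \cite{FRWY} and in polynomial identity testing \cite{ST}.

If the degrees of the polynomials are unrestricted, then an identity of Molluzzo and Newman--Slater shows that a quadratic bound is necessary over $\CC$. If the degrees are bounded, the known examples only require $k$ to grow linearly with $n$. There is a similar gap between $n$ and $n^2$ for the order of vanishing of a sum of square roots. In this paper we determine the correct exponent in both problems, for polynomials over any fixed number field.

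\subsection{Linear independence of powers}

Reznick asked for the least number $\Phi_d(k)$ of pairwise non-proportional complex binary forms of degree $d$ whose $k$th powers are dependent \cite{Reznick}. Even for quadratic forms, his bounds
\[
1 + \sqrt{k+1} < \Phi_2(k) \leq \lfloor k/2 \rfloor + 2 \qquad (k \geq 4)
\]
leave the order of growth undetermined. Our first result says that, over a number field, the corresponding number is $k^{1-o(1)}$ for every fixed $d$.

\begin{theorem} \label{Thm:Powers}
Let $K$ be a number field, let $d \geq 1$, and let $\eps > 0$. There is a constant $C$, depending only on $[K:\QQ]$, $d$, and $\eps$, with the following property. If $f_1, \ldots, f_n$ are nonzero, pairwise non-proportional polynomials over $K$ of degree at most $d$, in any number of variables, and
\[
k \geq C n^{1+\eps},
\]
then $f_1^k, \ldots, f_n^k$ are linearly independent.
\end{theorem}

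\noindent The polynomials may have common factors, and the constant does not depend on their heights. The proof also gives a lower bound for sums of powers.

\begin{corollary} \label{Cor:Monomial}
With $K \subset \CC$, $d$, $\eps$, and $C$ as above, suppose that $t^a = \sum_{i=1}^n c_i f_i^k$, where $c_i \in \CC$, the $f_i \in K[t]$ have degree at most $d$, and $k$ does not divide $a$. Then $k < Cn^{1+\eps}$.
\end{corollary}

Every monomial of degree at most $dk$ has such an expression with $k+1$ terms; see Example~\ref{Ex:Sharp}. For comparison, Kayal, Koiran, Pecatte, and Saha give explicit polynomials of degree $D$ that require $\Omega(\sqrt{D/d})$ powers of polynomials of degree $d$ \cite{KKPS}, and Garc\'ia-Marco and Koiran prove a linear lower bound for $d=1$ over $\mathbb{R}$ \cite{GK}. Both of these papers allow the exponents to vary from term to term, which we do not.

\subsection{Sums of radicals}

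Kayal and Saha introduced a polynomial version of the sum of square roots problem \cite{KS}. They proved that a nonzero power series $\sum_{i=1}^n g_i \sqrt{f_i}$, with $f_i$ and $g_i$ of degree at most $d$ and $f_i(0) \neq 0$, has order at most $dn^2+n$. Gaillard and Jindal extended this quadratic bound to other radicals and to solutions of first order differential equations \cite{GJ}. For radicands of bounded degree over a number field, we improve it to a nearly linear bound.

\begin{theorem} \label{Thm:Roots}
Let $K \subset \CC$ be a number field, let $d \geq 1$ and $b \geq 2$ be integers, and let $\eps > 0$. Let $f_i \in K[t]$ and $g_i \in \CC[t]$ have degree at most $d$, with $f_i(0) \neq 0$, and choose roots $f_i^{1/b} \in \CC[[t]]$. If the series $\sum_{i=1}^n g_i f_i^{1/b}$ is nonzero, then its order at $t=0$ is at most $Cn^{1+\eps}$, where $C$ depends only on $[K:\QQ]$, $d$, $b$, and $\eps$.
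\end{theorem}

The closest linear bound that we know of is due to Binyamini, Kiro, Logunov, Novikov, and Zakharov \cite{BKLNZ}. They show that a nonzero real linear combination of $n$ square roots of nonnegative quadratics has at most $2n$ distinct real zeros. Their method is special to quadratics, and their bound in higher degree is cubic in $n$.

\subsection{Slopes of linear series}

We embed $K$ in a $p$-adic field and restrict the logarithms of the absolute values of our functions to its Bruhat--Tits tree. Orders of vanishing become slopes of piecewise linear functions. An $r$-dimensional space of functions has exactly $r$ slopes in each direction, and functions with distinct slopes are independent. These slope vectors were studied by Amini \cite{Amini} and are basic to the theory of tropical linear series of Jensen and Payne \cite{JP}. Their relation to Wronskians appears in \cite{Amini, AGR}. To handle positive residue characteristic, we use an estimate of Dwork and Robba \cite{DR}.

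A Wronskian of $r$ functions introduces an error of order $r^2$, so we never form the Wronskian of all $n$ terms. Instead, we collect the terms into $n^{o(1)}$ groups, according to the positions of their zeros, and study the span of the sums over these groups. We bound the sum of the positive slopes of such a space by induction on the number of terms. A small set of terms can be removed at a cost controlled by the inductive hypothesis. Large sets are separated by a local Pl\"ucker inequality, which is needed for this purpose only a bounded number of times at each stage.

\begin{remark}
We use in an essential way that the tree has bounded valence. The proofs apply to polynomials over any finite extension of $\QQ_p$, with $p \nmid b$ in Theorem~\ref{Thm:Roots}. They do not give bounds that are uniform over all complex coefficients, and the growth of $\Phi_d(k)$ over $\CC$ remains open. We discuss this and other questions in the last section.
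\end{remark}

\section{Slopes on the Bruhat--Tits Tree}

Here we fix notation and record the facts about non-Archimedean analytic functions that we need. See \cite{BR} for background.

\subsection{The Tree}

Let $L$ be a finite extension of $\QQ_p$, with $q$ elements in its residue field and $\val(L^\times) = \ZZ$. Let $T$ be its Bruhat--Tits tree, viewed inside the Berkovich projective line. Every vertex of $T$ has valence $q+1$, every edge has length $1$, and the set of ends is $\PP^1(L)$. Edges are oriented, and $\bar e$ denotes the reverse of $e$. A point is \emph{beyond} $e$ if it lies on the side to which $e$ points.

Each open edge $e$ is the skeleton of an open annulus $A_e$. For a vertex $v$, let $U_v$ be the set of points that retract to $v$ or to an open edge at $v$. It contains no point of $\PP^1(L)$. A point of an edge is \emph{irrational} if its distance to the endpoints is irrational. On each unoriented edge we fix an irrational \emph{marked point}, at distance more than $1/3$ from both endpoints.

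\subsection{Terms and Types}

Let $f_1, \ldots, f_n \in L(t)^\times$ be rational functions, each with divisor written as a sum of $d$ points of $\PP^1(L)$ minus a sum of $d$ such points. Repetition and cancellation are allowed. These $2d$ points are the \emph{special points} of the index $i$. We treat two cases together.
\begin{itemize}
\item[(A)] $F_i = f_i^k$, with $k \geq 1$. In this case we put $b=1$.
\item[(B)] $F_i$ is a $b$th root of $f_i$, with $b \geq 2$ prime to $p$. In this case we put $k=0$.
\end{itemize}
Linear combinations have coefficients in the finite extension $L'$ of $L$ generated by all $b$th roots of elements of $L$. Until the end of Section~\ref{Sec:Bound}, the letter $C$ denotes a constant that depends only on $L$, $d$, and $b$, and may change from line to line.

Let $X$ be the curve with function field $L'(t,F_1, \ldots, F_n)$. It is a tame Kummer cover of the line, and the preimage of each $A_e$ is a disjoint union of annuli. Starting from any point over one vertex, we can therefore lift $T$ continuously to $X^{\mathrm{an}}$, one edge at a time. Fix such a lift. For a function $G$ on $X$ and a point $y \in T$, let $u_G(y)$ be minus the valuation of $G$ at the lift of $y$.

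Let $z$ be a coordinate on $A_e$. On the lifted annulus, any polynomial in the $F_i$ and their derivatives is a convergent series $G = \sum a_s z^s$, with $s \in \frac1b \ZZ$. Then
\[
u_G = \max_s \{ s \, u_z - \val(a_s) \},
\]
so $u_G$ is convex along $e$. At an irrational point, exactly one term achieves the maximum.

\begin{definition}
The \emph{type} $\tau_i(e)$ is the slope of the linear function $u_{f_i}$ along $e$. We regard it as an integer in case (A), and as an element of $\ZZ/b\ZZ$ in case (B). A set of indices is \emph{$e$-homogeneous} if its members have the same type on $e$, and \emph{$v$-homogeneous} if it is $e$-homogeneous for every edge $e$ at $v$. The maximal homogeneous subsets of a set $J$ are its \emph{$e$-classes} and \emph{$v$-classes}, respectively.
\end{definition}

The type $\tau_i(e)$ counts the poles of $f_i$ beyond $e$ minus the zeros beyond $e$. Hence the types on the edges leaving a vertex sum to zero, and any set has at most $C$ classes at a given edge or vertex.

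Let $G \neq 0$ be a linear combination of terms $F_i$ that all have type $\tau$ on $e$. We call $G$ an \emph{$e$-homogeneous combination}. At distance $\xi$ from the tail of $e$, put
\[
\tilde u_G(\xi) = u_G - k \tau \xi .
\]
In case (B) this is just $u_G$. The slope of $\tilde u_G$ at the marked point is the \emph{reduced slope} $\sigma_e(G)$. Note that $\sigma_{\bar e}(G) = -\sigma_e(G)$. In case (B), all slopes of $u_G$ along $e$ lie in $\tau/b + \ZZ$.

\subsection{Basic Properties of Slopes}

The first lemma is a version, for irrational points, of \cite[Lemma~2.6 and Proposition~4.1]{JP}; see also \cite[Section~2.1]{Amini}.

\begin{lemma} \label{Lem:Slopes}
Linear combinations of the $F_i$ with distinct slopes at an irrational point are independent, and the slope of any nonzero element of their span is one of these slopes. An $r$-dimensional space $V$ of linear combinations has exactly $r$ slopes at such a point.
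\end{lemma}

\begin{proof}
If the slopes are distinct, then the values of $u$ lie in distinct cosets of $\QQ$, so one summand strictly dominates in any nontrivial linear combination. Since $L'$ is locally compact, $V$ has an orthogonal basis for the norm at the given point. Two functions with the same slope have proportional dominant terms, and hence are not orthogonal.
\end{proof}

In particular, the $j$th smallest slope of $V$ is the minimum, over all $j$-dimensional subspaces, of the largest slope in the subspace.

\begin{lemma} \label{Lem:Subharmonic}
Let $G \neq 0$ be a linear combination of the terms indexed by $J$.
\begin{enumerate}
\item If $J$ is $v$-homogeneous and $i \in J$, then $G/F_i$ is analytic on $U_v$, and the initial slopes of $\tilde u_G$ along the edges leaving $v$ have nonnegative sum.
\item If $J$ is $e$-homogeneous and its special points beyond $e$ all coincide, then $\sigma_e(G) \leq d$. In case (A), or if there are no such points, $\sigma_e(G) \leq 0$.
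\end{enumerate}
\end{lemma}

\begin{proof}
For (1), analyticity is clear in case (A). In case (B), choose $t$ so that $v$ is the Gauss point. For $i,j \in J$ we have $f_j/f_i = c\,(1+h) \prod_a (t-a)^{m_a}$ on $U_v$, where $a$ runs over representatives of the residue field, $|h|<1$, and $b$ divides each $m_a$. Since $p \nmid b$, this function has an analytic $b$th root, and $F_j/F_i$ is such a root on the component over $U_v$ that contains the lift of $v$. The slopes at $v$ of a nonzero analytic function, in all tangent directions, sum to zero, and they are nonpositive in the directions that leave $T$. The slopes of $u_{F_i}$ along the edges at $v$ sum to zero, and (1) follows.

For (2), choose the coordinate $z$ to have its pole at the special point beyond $e$, or at any point of $\PP^1(L)$ beyond $e$ if there is none. Then $f_i = c z^{m}(1+h)$, where $m \leq d$ is the slope of $u_{f_i}$ and $h$ is a power series in $1/z$ with $|h|<1$. The exponents in the expansion of $F_i$ are at most $km$ in case (A) and at most $m/b$ in case (B). If there is no special point beyond $e$, then $m=0$.
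\end{proof}

\section{Examples}

The first example shows that our bounds are nearly sharp. The other two illustrate the difficulties that the proof must address.

\begin{example} \label{Ex:Sharp}
The polynomials $(t+i)^k$, for $1 \leq i \leq n$, are dependent when $k \leq n-2$. The series $(1+it)^{1/b}$ are independent, so some nonzero combination of $n$ of them has order at least $n-1$. Thus the exponent $1$ cannot be lowered in Theorem~\ref{Thm:Powers} or Theorem~\ref{Thm:Roots}. Similarly, if $a = sk+j$ with $0 \leq s<d$ and $0 \leq j \leq k$, then $t^a$ is in the span of the $k+1$ powers $(t^{s+1}+it^s)^k$, for $0 \leq i \leq k$.
\end{example}

\begin{example} \label{Ex:Reflect}
Let $p$ be odd and $b=2$, and let $e$ be the edge that enters the Gauss point from the direction of $\infty$. The terms $t$ and $\sqrt{t^2-1}$ both have slope $-1$ along $e$, but for one choice of the square root their difference has slope $+1$. Positive slope along $\bar e$ has been converted into positive slope along $e$. This is possible because the two terms lie in different classes at the head of $e$, and it explains the reversed edge in Lemma~\ref{Lem:Local}(3).
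\end{example}

\begin{example} \label{Ex:Wild}
Let $k>1$ be a power of $p$. The terms $1$, $t^k$, and $(1-t)^k$ lie in distinct classes at the Gauss point, but their reductions are dependent. Also, the Wronskian of $1$ and $t^k$ is divisible by $k$. The estimates in the next section must therefore allow an error that is logarithmic in the slopes.
\end{example}

\section{A Local Pl\"ucker Inequality}

Fix a vertex $v$, and choose $t$ so that $v$ is the Gauss point. On each edge leaving $v$, we use a coordinate $z=t-a$, with $a=0$ on the edge toward $\infty$. Given functions $G_1, \ldots, G_r$ with Wronskian $W$ with respect to $t$, put
\[
\omega = u_W + \binom r2 u_z .
\]
The operator $D_m = z^m \partial^m/m!$ multiplies $z^s$ by $\binom sm \in \ZZ_p$, so it does not increase norms. It follows that
\begin{equation} \label{eq:Upper}
\omega \leq u_{G_1} + \cdots + u_{G_r}
\end{equation}
on every edge at $v$.

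\subsection{Lower Bounds for Wronskians}

The following lemma is a consequence of the estimate of Dwork and Robba \cite{DR}. We include their argument in the form that we need.

\begin{lemma} \label{Lem:DR}
Suppose $G_1, \ldots, G_r$ have distinct slopes at an irrational point $y$, all of absolute value at most $S$, where $S \geq 1$. Then $\omega(y) \geq \sum_j u_{G_j}(y) - Cr^2 \log (2S)$.
\end{lemma}

\begin{proof}
The series $\sum a_s z^s$ that converge at $y$ form a valued field. Let $\mathcal{O}$ be its valuation ring, and let $Q$ be the least power of $p$ greater than $2bS$. For a vector $\mathbf{G}$ of $r$ such series, let $\mathcal{L}(\mathbf{G})$ be the $\mathcal{O}$-span of the vectors $z^i \partial^i \mathbf{G}$, for $0 \leq i<r$. We claim that
\begin{equation} \label{eq:DR}
D_m \mathbf{G} \in Q^{1-r} \mathcal{L}(\mathbf{G}) \qquad \mbox{for } 0 \leq m < Q.
\end{equation}
By the Leibniz rule, $\mathcal{L}(f\mathbf{G}) = f\mathcal{L}(\mathbf{G})$ for $f \neq 0$, and \eqref{eq:DR} is preserved when $\mathbf{G}$ is multiplied by $f$. So we may assume that $\mathbf{G} = (1, \mathbf{H})$. The claim is then clear if $m=0$ or $r=1$. Otherwise, $D_m \mathbf{G} = (0, \frac zm D_{m-1} \mathbf{H}')$. Since $(0, z\mathcal{L}(\mathbf{H}')) \subseteq \mathcal{L}(\mathbf{G})$ and $Q/m \in \ZZ_p$, the claim follows by induction on $r$.

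Now take $\mathbf{G} = (G_1, \ldots, G_r)$, and let $s_j$ be the exponent of the dominant term of $G_j$. Then $D_m G_j/G_j$ is congruent to $\binom{s_j}{m}$ modulo the maximal ideal of $\mathcal{O}$. The $s_j$ are distinct in $\ZZ_p/Q\ZZ_p$, so the elements $(1+Y)^{s_j}$ are independent in $\mathbb{F}_p[Y]/(Y^Q)$, which is the group algebra of $\ZZ/Q\ZZ$. Hence there are $m_1, \ldots, m_r < Q$ such that $\det (D_{m_i} G_j)$ has the same norm as $G_1 \cdots G_r$. By \eqref{eq:DR}, this determinant lies in $Q^{r(1-r)} z^{\binom r2} W \mathcal{O}$. Finally, $\val(Q) \leq C \log(2S)$.
\end{proof}

We now consider several classes at once. Let $\Xi$ be a set of $v$-classes. For each $\chi \in \Xi$, let $E_\chi$ be a nonzero space of linear combinations of the terms in $\chi$. Let $r = \sum \dim E_\chi$, and let $B \geq 1$ bound the absolute values of the reduced slopes of all the $E_\chi$ along the edges at $v$. Put
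\[
\Lambda = r^2 \log (2+r+k+B).
\]
The norm at $v$ on $E_\chi$ takes values in $|L'|$, so $E_\chi$ has an orthonormal basis. Let $G_1, \ldots, G_r$ be the union of these bases.

\begin{proposition} \label{Prop:Orthogonal}
There is a constant $C_0$, depending only on $L$, $d$, and $b$, with the following property. Suppose that we are in case (B), or that $|\Xi|=1$, or that $k \geq C_0 \Lambda B$. Then $\omega(v) \geq -C\Lambda$. In particular, the sum of the spaces $E_\chi$ is direct.
\end{proposition}

\begin{proof}
Choose an irrational number $x$ between $1/(20B)$ and $1/(10B)$. Let $G \in E_\chi$ be nonzero. By convexity, the slopes of $\tilde u_G$ on $[0,2x]$ are at most $B$, along every edge leaving $v$. By Lemma~\ref{Lem:Subharmonic}(1), they are at least $-qB$. Therefore
\begin{equation} \label{eq:Flat}
u_G(v) - q \leq \tilde u_G(\xi) \leq u_G(v) + 1 \qquad \mbox{for } 0 \leq \xi \leq 2x .
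\end{equation}

For $\Psi \subseteq \Xi$, define $\omega_\Psi$ using the basis functions of the classes in $\Psi$. Along an edge leaving $v$, let $\tilde\omega_\Psi(\xi)$ be $\omega_\Psi$ minus $k\xi$ times the sum of the types of these functions. It is convex, and it is at most $r$ on $[0,2x]$, by \eqref{eq:Upper} and \eqref{eq:Flat}. By Lemma~\ref{Lem:Subharmonic}(1), the Wronskian is a product of terms $F_i$ and an analytic function on $U_v$. Moreover, the slopes of $u_z$ at $v$ sum to $1-q$. Hence, if the Wronskian is nonzero, then
\begin{equation} \label{eq:Sum}
\mbox{the initial slopes of $\tilde\omega_\Psi$ at $v$ sum to at least $-qr^2$.}
\end{equation}
We draw two conclusions. If $\omega_\Psi(v) \geq -C\Lambda$, then \eqref{eq:Sum}, convexity, and the upper bound on the other edges give $\tilde\omega_\Psi(x) \geq -C\Lambda$ on every edge. Conversely, if $\tilde\omega_\Psi(x) \geq -C\Lambda$ on some edge, then
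\[
\omega_\Psi(v) \geq 2\tilde\omega_\Psi(x) - \tilde\omega_\Psi(2x) \geq -C\Lambda.
\]

We prove that $\omega_\Psi(v) \geq -C\Lambda$ by induction on $|\Psi|$. There are at most $C$ classes, so the constants remain bounded. First suppose $\Psi = \{\chi\}$, and fix any edge. Choose a basis $\{G_j'\}$ of $E_\chi$ with distinct slopes at $x$, scaled so that the change of basis has determinant $1$. Then $\sum u_{G_j'}(v) \geq 0$, since the original basis is orthonormal. The slopes have absolute value at most $dk+qB$, so Lemma~\ref{Lem:DR} and \eqref{eq:Flat} give $\tilde\omega_\Psi(x) \geq -C\Lambda$.

Now suppose $|\Psi| \geq 2$. Choose an edge $e$ on which the classes in $\Psi$ do not all have the same type, and partition $\Psi$ into subsets $\Psi_\tau$ according to type. By induction, $\tilde\omega_{\Psi_\tau}(x) \geq -C\Lambda$ on $e$. Let $E_\tau$ be the sum of the $E_\chi$ for $\chi \in \Psi_\tau$, and let $G \in E_\tau$ be a combination of basis functions whose largest coefficient is a unit. Then $\tilde u_G \leq 1$ on $[0,2x]$. Replacing one basis function by $G$ and applying \eqref{eq:Upper}, we find that $\tilde u_G(x) \geq -C\Lambda$. By convexity, the slope of $\tilde u_G$ at $x$ has absolute value at most $C\Lambda B$.

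It follows that the spaces $E_\tau$ have disjoint sets of slopes at $x$. In case (A) this holds because the slopes of $E_\tau$ are within $C\Lambda B$ of $k\tau$, provided that $C_0$ is large enough. In case (B) it holds because they lie in $\tau/b+\ZZ$. Choose a basis of each $E_\tau$ with distinct slopes at $x$, again by a change of basis of determinant $1$. Applying Lemma~\ref{Lem:DR} to the union of these bases, and \eqref{eq:Upper} to each of them, we obtain
\[
\tilde\omega_\Psi(x) \geq \sum_\tau \tilde\omega_{\Psi_\tau}(x) - C\Lambda \geq -C\Lambda . \qedhere
\]
\end{proof}

\subsection{The Inequality}

For an edge $e$ leaving $v$ and a type $\tau$, let $E_{e,\tau}$ be the sum of those $E_\chi$ that have type $\tau$ on $e$. Let $\mu_1^{e,\tau} < \mu_2^{e,\tau} < \cdots$ be its reduced slopes along $e$. Let $\nu_1^{e,\tau} \leq \nu_2^{e,\tau} \leq \cdots$ be the reduced slopes of its summands $E_\chi$, merged into one list with multiplicity.

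\begin{proposition} \label{Prop:Plucker}
Under the hypotheses of Proposition~\ref{Prop:Orthogonal},
\[
\sum_{e} \sum_{\tau} \sum_j \min \{ \mu_j^{e,\tau}, \nu_j^{e,\tau} \} \geq -C\Lambda .
\]
\end{proposition}

\begin{proof}
Give $\bigoplus E_\chi$ the norm for which $G_1, \ldots, G_r$ is orthonormal. An element $G$ of norm $1$ satisfies $u_G(v) \leq 0$, as does each of its components. Fix $e$ and $\tau$, and let $\ell_e$ be the distance from $v$ to the marked point of $e$.

For each $j$, there is a $j$-dimensional subspace of $E_{e,\tau}$ in which all reduced slopes are at most $\mu_j$. By convexity, its elements of norm $1$ satisfy $\tilde u_G(\ell_e) \leq \ell_e \mu_j$. There is also a $j$-dimensional subspace that is a direct sum of subspaces of the $E_\chi$, in each of which all reduced slopes are at most $\nu_j$. Applying convexity to each component, we see that its elements of norm $1$ satisfy $\tilde u_G(\ell_e) \leq \ell_e \nu_j$.

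For each $j$, take whichever of these two subspaces gives the smaller bound. Its reduction has dimension $j$, so we can successively choose one element of norm $1$ from each subspace so that the reductions are independent. Doing this for every $\tau$ gives an orthonormal basis of $\bigoplus E_\chi$. Its Wronskian differs from that of $G_1, \ldots, G_r$ by a unit of $L'$, so \eqref{eq:Upper} gives
\[
\tilde\omega_\Xi(\ell_e) \leq \ell_e \sum_\tau \sum_j \min \{ \mu_j^{e,\tau}, \nu_j^{e,\tau} \} .
\]
On the other hand, $\sum_e (\tilde\omega_\Xi(\ell_e) - \omega(v))/\ell_e \geq -qr^2$, by \eqref{eq:Sum} and convexity. Since $\ell_e > 1/3$, the result follows from Proposition~\ref{Prop:Orthogonal}.
\end{proof}

\section{Bounding the Slopes} \label{Sec:Bound}

In this section, we prove the following estimate.

\begin{proposition} \label{Prop:Main}
Let $0<\delta<1$. There is a constant $C_\delta$, depending only on $L$, $d$, $b$, and $\delta$, with the following property. Let $B \geq 1$ and $H = \log(2+n+k+B)$.
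\begin{itemize}
\item In case (A), assume that $|\sigma_e(G)| \leq B$ for every edge $e$ and every $e$-homogeneous combination $G$ of at most $n-1$ terms, and that $k \geq C_\delta n^{2\delta} BH$.
\item In case (B), assume that $|\sigma_e(G)| \leq B$ for every edge $e$ and every $e$-homogeneous combination $G$.
\end{itemize}
Then $|\sigma_e(G)| \leq C_\delta n^{1+3\delta} H$ for every edge $e$ and every $e$-homogeneous combination $G$.
\end{proposition}

\subsection{Groupings}

A \emph{grouping} of a set $I \subseteq \{1, \ldots, n\}$ is a partition of $I$ into \emph{blocks}, together with coefficients $c_i \in L'$. For $J \subseteq I$, let $V(J)$ be the span of the functions $\sum_{i \in Y \cap J} c_i F_i$, as $Y$ ranges over the blocks. List the reduced slopes along $e$ of the spaces $V(J_\tau)$, for all of the $e$-classes $J_\tau$ of $J$. We write $s_e(J)$ for the sum of this list and $P_e(J)$ for the sum of its positive members. Thus
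\[
s_e(J) = P_e(J) - P_{\bar e}(J).
\]
Refining the partition cannot decrease $P_e(J)$. Similarly, $P_e(J') \leq P_e(J)$ if $J'$ is the intersection of $J$ with a union of blocks.

We will choose integers $M_1, M_2 \geq 2$, depending only on $L$, $d$, $b$, and $\delta$, such that $M_1^{\delta/2} \geq 4^d$ and $M_2 \geq qM_1$. Put $M = 20dM_2$. Given a finite set of vertices $N$, the \emph{position} of an index $i$ records, for each of its $2d$ special points, the component of $T \smallsetminus N$ of which it is an end.

\begin{definition}
A grouping has \emph{depth at most $\lambda$} if there is a set $N$ of at most $\lambda M$ vertices such that the indices in any given position meet at most $4^{d\lambda}$ blocks.
\end{definition}

Such a grouping has at most $(q\lambda M+1)^{2d} 4^{d\lambda}$ blocks, and its restriction to any subset also has depth at most $\lambda$. All groupings below have depth at most $1+\log n/\log M_1$. By the condition on $M_1$, they have at most $R$ blocks, where $R = O(n^\delta)$ and the implied constant depends only on $L$, $d$, $b$, and $\delta$.

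We will apply Propositions~\ref{Prop:Orthogonal} and~\ref{Prop:Plucker} only to subspaces of the spaces $V(J_\chi)$, where the $J_\chi$ are the $v$-classes of some set $J$. Then $r \leq \min\{n, CR\}$. If two or more classes are involved, each has at most $n-1$ terms, so the hypotheses hold when $C_\delta$ is large enough. If only one class is involved in case (A), we use the bound $2ndk$ in place of $B$; this is valid because any combination has at most $ndk$ poles. In every case, the error in Proposition~\ref{Prop:Plucker} is at most
\[
\eta := CR^2H .
\]
We fix this value of $\eta$, taking the constant large enough that $\eta$ is also at least $d$ times the length of any of the lists of slopes above.

\begin{lemma} \label{Lem:Local}
Let $e$ enter $v$, and let $e_1, \ldots, e_q$ be the edges other than $\bar e$ that leave $v$. Let $J \subseteq I$ have $v$-classes $J_\chi$, and put $Z_v(J) = \sum_i s_{e_i}(J) - s_e(J)$.
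\begin{enumerate}
\item If all blocks are $v$-homogeneous, then $Z_v(J) \geq -\eta$.
\item If all blocks are $v$-homogeneous and $J$ is $e$-homogeneous, then
\[
P_{\bar e}(J) \leq \sum_\chi P_{\bar e}(J_\chi) + Z_v(J) + \eta .
\]
\item Suppose $J$ is $e$-homogeneous, and let $J_0$ be one of its $v$-classes or the empty set. Then
\[
P_e(J) \leq \sum_i P_{e_i}(J_0) + \sum_{J_\chi \neq J_0} \sum_i P_{e_i}(J_\chi) + P'_{\bar e}(J \smallsetminus J_0) + \eta,
\]
where $P'$ refers to the grouping in which each block is divided into its $v$-classes.
\item If $J$ has no special points beyond $e_2, \ldots, e_q$, then $P_e(J) \leq P_{e_1}(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), apply Proposition~\ref{Prop:Plucker} to the nonzero spaces $E_\chi = V(J_\chi)$. Since the blocks are $v$-homogeneous, the numbers $\mu_j$ on an edge are exactly the slopes in the list for $J$. This proves (1). For (2), we keep the minimum on $\bar e$ and bound it by $\mu_j$ on the other edges. Writing $y^+ = \max\{y,0\}$, we get $\sum_j (\mu_j - \nu_j)^+ \leq Z_v(J)+\eta$ on $\bar e$. Now use $\mu_j^+ \leq \nu_j^+ + (\mu_j-\nu_j)^+$.

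For (3), let $V_1$ be the sum of the $V(J_\chi)$ with $J_\chi \neq J_0$, so that $V(J) \subseteq V(J_0) \oplus V_1$. We use $s_e$ and $P_e$ for spaces of $e$-homogeneous combinations in the evident way. For each positive reduced slope of $V(J)$ along $e$ that is not a reduced slope of $V_1$, choose an element of $V(J)$ with that slope. Let $U$ be the span of these elements, and let $E = U + V_1$. By Lemma~\ref{Lem:Slopes}, the slopes of $E$ are those of $U$ together with those of $V_1$. Hence
\[
P_e(J) \leq s_e(U) + P_e(V_1) = s_e(E) + P_{\bar e}(V_1),
\]
and $P_{\bar e}(V_1) = P'_{\bar e}(J \smallsetminus J_0)$. Since $E$ contains $V_1$, we have $E = (E \cap V(J_0)) \oplus V_1$. Apply Proposition~\ref{Prop:Plucker} to the summands of $E$, using $\mu_j$ on $\bar e$ and $\nu_j$ on the other edges. This gives $s_e(E) \leq \sum_\chi \sum_i P_{e_i}(J_\chi) + \eta$, as required.

For (4), each $e$-class of $J$ is $v$-homogeneous and is also an $e_1$-class. If $G$ is a combination of its terms, then convexity and Lemma~\ref{Lem:Subharmonic} give $\sigma_e(G) \leq \sum_i \sigma_{e_i}(G) \leq \sigma_{e_1}(G)$. By the remark after Lemma~\ref{Lem:Slopes}, the $j$th reduced slope along $e$ is at most the $j$th reduced slope along $e_1$.
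\end{proof}

\subsection{The Induction}

\begin{proof}[Proof of Proposition~\ref{Prop:Main}]
Put $\varphi(w) = Aw^{1+\delta}$, where $A \geq \eta$ will be chosen at the end. We prove the following statement by induction on $m$.
\begin{quote}
If $|I|=m$ and a grouping of $I$ has depth at most $\lambda$, where $mM_1^\lambda \leq n$, then $P_{e_0}(I) \leq \varphi(m)$ for every edge $e_0$.
\end{quote}
This is trivial for $m=0$, so let $m \geq 1$. For $J \subseteq I$, the \emph{weight} $w_J(e)$ is the number of special points of indices in $J$ that lie beyond $e$, counted with multiplicity. An edge $e$ is \emph{terminal} if the special points of $I$ beyond it all coincide, or if there are none. By Lemma~\ref{Lem:Subharmonic}(2), we have $P_e(J) \leq \eta$ if $e$ is terminal, and $P_e(J)=0$ if $w_J(e)=0$.

\medskip
\noindent\emph{Step 1: Two subtrees.}
Let $h_1 = m/(qM_1)$ and $h_2 = m/M_2$, so that $h_2 \leq h_1$. For $j=1,2$, let $S_j$ be the union of $e_0$ and all nonterminal edges $e$ that point away from $e_0$ and satisfy $w_I(e) > h_j$. These are finite subtrees, and $S_1 \subseteq S_2$. An \emph{exit} of $S_j$ is an edge that leaves a vertex of $S_j$ and is not contained in $S_j$. An exit is \emph{light} if its weight $w_I$ is at most $h_j$; all other exits are terminal. The sets of points beyond distinct exits are disjoint.

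The \emph{nodes} of $S_j$ are the endpoints of $e_0$, the vertices of valence different from $2$ in $S_j$, and the tails of the exits that are not light. The total weight is $2dm$, so there are at most $6dm/h_j+2$ nodes. We declare the nodes of $S_1$ to be nodes of $S_2$ as well. Then $S_2$ has fewer than $M$ nodes. The nodes cut $S_j$ into \emph{segments}, and all exits at the interior vertices of a segment are light. We say that an index \emph{passes} a segment if it has type zero on all of these exits.

Refine the grouping so that two indices stay in the same block only if they have the same types on all edges at all nodes of $S_2$, and pass the same segments of $S_2$. Add the nodes of $S_2$ to the set $N$ in the definition of depth. The position of an index then determines its types at the nodes. It also determines at most $2d$ segments that the index might fail to pass. Hence the refined grouping has depth at most $\lambda+1$, and this remains true if the blocks are divided into their classes at any one further vertex. It suffices to bound $P_{e_0}(I)$ for the refined grouping, which we use from now on.

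The inductive hypothesis applies to subsets of $I$ of size at most $m/M_1 = qh_1$. In the situation of Lemma~\ref{Lem:Local}(3), it gives
\begin{equation} \label{eq:Discard}
P_e(J) \leq \sum_i P_{e_i}(J_0) + C\varphi(|J \smallsetminus J_0|) + \eta \qquad \mbox{if } |J \smallsetminus J_0| \leq qh_1 .
\end{equation}

\medskip
\noindent\emph{Step 2: Edges of small weight.}
We claim that, for any $J \subseteq I$ and any edge $e$,
\begin{equation} \label{eq:Light}
P_e(J) \leq C\varphi(w_J(e)) \qquad \mbox{if } w_J(e) \leq h_1 .
\end{equation}
Write $w = w_J(e)$, and assume $w \geq 1$. The $e$-classes of nonzero type contain at most $w$ indices in total, so their contribution is at most $\varphi(w)$, by induction.

Starting with the class of type zero, we move forward from $e$, stopping at terminal edges. Suppose that we enter a vertex with a current set of indices, all of type zero on the incoming edge. If at most one outgoing edge has positive weight $w_J$, we apply Lemma~\ref{Lem:Local}(4). Otherwise we apply \eqref{eq:Discard}, taking $J_0$ to be the set of current indices that have type zero on every outgoing edge, and continue with $J_0$ along each of these edges.

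The second alternative occurs at fewer than $w$ vertices, and we reach at most $w$ terminal edges of positive weight. An index that is discarded at a vertex has a special point beyond an outgoing edge, and it does not reappear beyond that vertex. The total number of discarded indices, counted with repetition, is therefore at most $w$. Since $\varphi$ is superadditive and $w\eta \leq \varphi(w)$, this proves \eqref{eq:Light}.

\medskip
\noindent\emph{Step 3: Segments.}
Consider a segment of $S_1$ or $S_2$, traversed in either direction, with first edge $e$ and last edge $e'$. For $J \subseteq I$, let $J^\circ$ be the set of indices in $J$ that pass the segment. We claim that
\begin{equation} \label{eq:Segment}
P_e(J) \leq P_{e'}(J^\circ) + C \sum_g \varphi(w_J(g)),
\end{equation}
where $g$ ranges over the exits at the interior vertices of the segment.

We treat each $e$-class separately. If all exits at an interior vertex have weight $w_J$ equal to zero, we apply Lemma~\ref{Lem:Local}(4). Otherwise we apply \eqref{eq:Discard}, keeping the indices that have type zero on all exits at this vertex. These indices have the same type on the next edge as on the previous one. The number discarded is at most the sum of the weights of the exits, which is at most $qh_1$. The terms $P_g(J_0)$ are bounded by \eqref{eq:Light}, and $\eta \leq \varphi(1)$. Summing over the vertices gives \eqref{eq:Segment}.

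\medskip
\noindent\emph{Step 4: Sums of slopes.}
On a segment of $S_2$, the set $J^\circ$ is the intersection of $J$ with a union of blocks, so we may replace $J^\circ$ by $J$ in \eqref{eq:Segment}. Adding the resulting inequalities for the two directions, we obtain
\begin{equation} \label{eq:Signed}
s_e(J) \leq s_{e'}(J) + C \sum_g \varphi(w_J(g)).
\end{equation}

Let $e$ be any edge that leaves a node of $S_2$, or any edge of $S_2$ that enters a node. Move forward from $e$ through $S_2$, applying \eqref{eq:Signed} on the segments and Lemma~\ref{Lem:Local}(1) at the nodes. On an exit $g$ at a node, use $s_g(J) \leq P_g(J)$, which is bounded by \eqref{eq:Light} if $g$ is light and by $\eta$ otherwise. The light exits contribute at most $CAh_2^\delta \cdot 2dm$ in total, and there are fewer than $M$ nodes. We conclude that, for every $J \subseteq I$,
\begin{equation} \label{eq:Det}
s_e(J) \leq \Delta := C \big( M_2^{-\delta} \varphi(m) + M_2 \eta \big).
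\end{equation}

\medskip
\noindent\emph{Step 5: Sums of positive slopes.}
Let $e$ be an edge of $S_1$ that enters a node $v$ of $S_1$, and let $J$ be $e$-homogeneous, with $v$-classes $J_\chi$. By \eqref{eq:Det}, the numbers $s_e(J)$, $s_{\bar e}(J_\chi)$, and $Z_v(J)$ are all at most $C\Delta$. Using Lemma~\ref{Lem:Local}(2), and then \eqref{eq:Discard} with nothing discarded, we find that
\begin{equation} \label{eq:Node}
\begin{split}
P_e(J) = P_{\bar e}(J) + s_e(J) &\leq \sum_\chi P_{\bar e}(J_\chi) + C\Delta \\
&\leq \sum_\chi P_e(J_\chi) + C\Delta \leq \sum_\chi \sum_i P_{e_i}(J_\chi) + C\Delta .
\end{split}
\end{equation}

Start with the $e_0$-classes of $I$ and move forward through $S_1$, applying \eqref{eq:Node} at the nodes and \eqref{eq:Segment} on the segments. The exits at the nodes are treated as in Step 4. Each node divides each current set into at most $C$ classes, and $S_1$ has at most $CM_1$ nodes. Hence we use \eqref{eq:Node}, and the bound for terminal edges, at most $C^{M_1}$ times. The sets that arrive at any given exit are pairwise disjoint, so the light exits contribute at most $CAh_1^\delta \cdot 2dm$ in total. Thus there is a constant $C_1$, depending only on $L$, $d$, and $b$, such that
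\[
P_{e_0}(I) \leq C_1 M_1^{-\delta} \varphi(m) + C_1^{M_1} \big( M_2^{-\delta} \varphi(m) + M_2 \eta \big).
\]
Choose $M_1$ large enough that $C_1 M_1^{-\delta} \leq 1/3$, and then $M_2$ large enough that $C_1^{M_1} M_2^{-\delta} \leq 1/3$. These choices determine $R$ and $\eta$. Finally, put $A = 3C_1^{M_1} M_2 \eta$. Then $P_{e_0}(I) \leq \varphi(m)$, which completes the induction.

An $e$-homogeneous combination $G$ is given by a grouping with a single block, which has depth $0$. Applying the statement to $e$ and to $\bar e$, we get $|\sigma_e(G)| \leq An^{1+\delta} \leq C_\delta n^{1+3\delta} H$.
\end{proof}

\section{Powers and Radicals}

We now deduce the results stated in the introduction. We may assume that $\eps<1$, and we put $\delta = \eps/6$. Fix a prime $p$, not dividing $b$, and an embedding of $K$ into $\overline{\QQ}_p$. Let $L$ be the compositum of all extensions of $\QQ_p$ of degree at most $d[K:\QQ]$. There are only finitely many of these, so $L$ is a finite extension of $\QQ_p$. It contains $K$, and every polynomial in $K[t]$ of degree at most $d$ splits over $L$.

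\subsection{Powers}

\begin{lemma} \label{Lem:Powers}
There is a constant $C_\eps$, depending only on $L$, $d$, and $\eps$, such that the following holds in case (A). If $k \geq C_\eps n^{1+\eps}$, then $|\sigma_e(G)| < k/2$ for every edge $e$ and every $e$-homogeneous combination $G$.
\end{lemma}

\begin{proof}
Choose $C_2 \geq 1$ so that $\log(2+n+k+2ndk) \leq C_2 \log (2+n+k)$ for all $n$ and $k$, and put
\[
\beta_n = C_2 C_\delta \, n^{1+3\delta} \log(2+n+k).
\]
Since $1+5\delta < 1+\eps$, we can choose $C_\eps$ so that $k \geq C_\eps n^{1+\eps}$ implies
\[
k > 2\beta_n \qquad \mbox{and} \qquad k \geq C_2 C_\delta \, n^{2\delta} \beta_n \log(2+n+k).
\]
We show by induction on $n$ that $|\sigma_e(G)| \leq \beta_n$. The inductive hypothesis, which is vacuous for $n=1$, gives this bound for combinations of at most $n-1$ terms. Hence Proposition~\ref{Prop:Main} applies with $B = \min\{\beta_n, 2ndk\}$, and it gives the bound for combinations of $n$ terms.
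\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Powers}]
The polynomials remain nonzero and pairwise non-proportional on a general line defined over $K$, so we may assume that they lie in $K[t]$. Suppose that $k \geq C_\eps n^{1+\eps}$ and that $\sum_{i \in I} c_i f_i^k = 0$ is a minimal linear dependence over $K$. The $f_i$ have distinct divisors, so there is an edge $e$ on which $I$ is not homogeneous. Let $G_\tau$ be the sum of the terms $c_if_i^k$ of type $\tau$ on $e$. By minimality, $G_\tau \neq 0$ for each type that occurs. By Lemma~\ref{Lem:Powers}, the slope of $G_\tau$ at the marked point differs from $k\tau$ by less than $k/2$. These slopes are therefore distinct, and the $G_\tau$ are independent by Lemma~\ref{Lem:Slopes}. This contradicts $\sum G_\tau = 0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Monomial}]
By linear algebra, we may assume that the $c_i$ lie in $K$. Suppose $k \geq C_\eps n^{1+\eps}$. Let $e$ be an edge that points toward $0$ or $\infty$, and is close enough to that end that no other special point lies beyond it. As in the previous proof, the slope of $t^a$ along $e$ is the slope of one of the nonzero sums $G_\tau$. By Lemmas~\ref{Lem:Subharmonic}(2) and~\ref{Lem:Powers}, it lies in $k\ZZ + (-k/2, 0]$. The slope is $-a$ toward $0$ and $a$ toward $\infty$. Both can lie in this set only if $k$ divides $a$.
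\end{proof}

\subsection{Radicals}

\begin{proof}[Proof of Theorem~\ref{Thm:Roots}]
The given series lies in the complex span of the $(d+1)n$ series
\[
t^j \big( f_i/f_i(0) \big)^{1/b} \in K[[t]], \qquad 0 \leq j \leq d,
\]
where we take the roots with constant term $1$. By Gaussian elimination, the $K$-span of these series has the same set of orders as the complex span. So it suffices to bound the order of a nonzero $K$-linear combination $G$. The $b$th powers of these series are polynomials of degree at most $(b+1)d$ that split over $L$. We are therefore in case (B), with $n$ and $d$ replaced by $n' = (d+1)n$ and $(b+1)d$.

The series converge on a small $p$-adic disc around $0$, and define a section of the cover $X \to \PP^1$ over this disc. Choose the lift of $T$ to agree with this section. On an edge $e$ that is sufficiently close to $0$ and points away from it, all types are zero, and $\sigma_e(G)$ is the order of $G$ at $0$.

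Let $B$ be the supremum of $1$ and the absolute values of the reduced slopes of all homogeneous combinations, along all edges. It is finite, because the slopes of a rational function on $X$ are bounded by its degree, and all combinations have poles bounded by a fixed divisor. Proposition~\ref{Prop:Main} gives
\[
B \leq C_\delta (n')^{1+3\delta} \log(2+n'+B).
\]
It follows that $B = O(n^{1+4\delta})$, with an implied constant that depends only on $L$, $d$, $b$, and $\delta$.
\end{proof}

\section{Open Questions}

Our constants depend on the residue field of $L$, through the number of classes at a vertex. Over an infinite residue field, all $n$ terms can lie in distinct classes at a single vertex, and the error in Proposition~\ref{Prop:Plucker} is then quadratic in $n$.

\begin{question}
Do Theorems~\ref{Thm:Powers} and~\ref{Thm:Roots} hold for arbitrary complex polynomials of degree at most $d$? In particular, is $\Phi_2(k) = k^{1-o(1)}$?
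\end{question}

The factor $n^\eps$ enters through the number of blocks in a grouping and through the constant lost at each stage of the induction. We know of no example in which it is needed.

\begin{question}
Can $n^{1+\eps}$ be replaced by $n$? Is the order in Theorem~\ref{Thm:Roots} at most $O(dn)$ when $b=2$?
\end{question}

Finally, a common exponent is what keeps the number of types on each edge bounded.

\begin{question}
Is there an explicit polynomial of degree $D$ that requires $D^{1-o(1)}$ terms as a linear combination of powers of quadratics over $\QQ$, when the exponents may vary from term to term?
\end{question}

\begin{thebibliography}{BKLNZ26}

\bibitem[Ami14]{Amini}
O.~Amini. Equidistribution of Weierstrass points on curves over non-Archimedean fields. arXiv:1412.0926, 2014.

\bibitem[AGR23]{AGR}
O.~Amini, L.~Gierczak, and H.~Richman. Tropical Weierstrass points and Weierstrass weights. arXiv:2303.07729, 2023.

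\bibitem[BR10]{BR}
M.~Baker and R.~Rumely. \emph{Potential theory and dynamics on the Berkovich projective line}. Math. Surveys Monogr. 159. Amer. Math. Soc., 2010.

\bibitem[BKLNZ26]{BKLNZ}
G.~Binyamini, A.~Kiro, A.~Logunov, D.~Novikov, and D.~Zakharov. Estimating the number of real zeros of linear combinations of radicals of polynomials. arXiv:2609.02871, 2026.

\bibitem[BM86]{BM}
W.~D. Brownawell and D.~W. Masser. Vanishing sums in function fields. \emph{Math. Proc. Cambridge Philos. Soc.}, 100:427--434, 1986.

\bibitem[DR80]{DR}
B.~Dwork and P.~Robba. Effective $p$-adic bounds for solutions of homogeneous linear differential equations. \emph{Trans. Amer. Math. Soc.}, 259:559--577, 1980.

\bibitem[FRWY24]{FRWY}
B.~Finkel, J.~I. Rodriguez, C.~Wu, and T.~Yahl. Activation degree thresholds and expressiveness of polynomial neural networks. arXiv:2408.04569, 2024.

\bibitem[GJ23]{GJ}
L.~Gaillard and G.~Jindal. On the order of power series and the sum of square roots problem. arXiv:2304.13605, 2023.

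\bibitem[GK15]{GK}
I.~Garc\'ia-Marco and P.~Koiran. Lower bounds by Birkhoff interpolation. arXiv:1507.02015, 2015.

\bibitem[Gre75]{Green}
M.~Green. Some Picard theorems for holomorphic maps to algebraic varieties. \emph{Amer. J. Math.}, 97:43--75, 1975.

\bibitem[Hay85]{Hayman}
W.~K. Hayman. Waring's Problem f\"ur analytische Funktionen. \emph{Bayer. Akad. Wiss. Math.-Natur. Kl. Sitzungsber.}, 1984:1--13, 1985.

\bibitem[JP22]{JP}
D.~Jensen and S.~Payne. Tropical linear series and tropical independence. arXiv preprint, 2022.

\bibitem[KKPS15]{KKPS}
N.~Kayal, P.~Koiran, T.~Pecatte, and C.~Saha. Lower bounds for sums of powers of low degree univariates. In \emph{Automata, Languages, and Programming (ICALP 2015)}. Springer, 2015.

\bibitem[KS12]{KS}
N.~Kayal and C.~Saha. On the sum of square roots of polynomials and related problems. \emph{ACM Trans. Comput. Theory}, 4(4), 2012.

\bibitem[NS79]{NS}
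D.~J. Newman and M.~Slater. Waring's problem for the ring of polynomials. \emph{J. Number Theory}, 11:477--487, 1979.

\bibitem[Rez19]{Reznick}
B.~Reznick. Linearly dependent powers of binary quadratic forms. arXiv:1903.11569, 2019.

\bibitem[ST26]{ST}
A.~Shpilka and Y.~Tal. Polynomial identity testing and reconstruction for depth-4 powering circuits of high degree. arXiv:2602.20832, 2026.

\bibitem[Vol85]{Voloch}
J.~F. Voloch. Diagonal equations over function fields. \emph{Bol. Soc. Brasil. Mat.}, 16:29--39, 1985.

\end{thebibliography}

\end{document}
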